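\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathscr L}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{\colon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
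\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Mutation, branched double covers, and alternating links]
{Mutation, branched double covers, and \\ alternating links in surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57M12 (primary), 05C10, 11H55, 57K12, 57K18 (secondary)}
\keywords{alternating link, thickened surface, mutation, branched double cover, Tait graph, flow lattice, $d$-invariant}

\begin{document}

\begin{abstract}
In this paper, we classify alternating links in thickened surfaces up to mutation. We prove that the oriented branched double cover determines such a link up to mutation and orientation preserving homeomorphism, apart from one explicit pair of links in each positive genus and its connected sums with classical alternating links. There are no exceptions among knots. We also show that the flow lattice of the Tait graph becomes a complete mutation invariant when it is taken equivariantly on the universal cover, and that the same holds for the $d$-invariants of the finite covers. It follows that the Gordon-Litherland linking form is an invariant of all alternating links with cellular diagrams, and we show by example that it is not complete. Finally, in every positive genus we find an alternating link which shares its branched double cover with a non-alternating one.
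\end{abstract}

\maketitle

\section{Introduction}
This paper determines when two alternating links in a thickened surface have the same branched double cover, and it gives complete lattice-theoretic invariants of their mutation classes.

Our starting point is the work of Boden, Dancso, Lin and Wilkinson-Finch \cite{BDLW}, who examined how much of Greene's classification of alternating links up to mutation \cite{Gre13} survives on surfaces of positive genus. They found that Greene's invariants remain invariant but cease to be complete. We show that completeness is restored by passing to covers of the surface, and we use this to obtain the exact analogue of Greene's theorem in every genus.

\vspace*{3mm}\noindent
{\bf Conway mutation and Greene's theorem.}
Viro showed that mutant links in $S^3$ have homeomorphic branched double covers \cite{Vir76}. The converse is false in general (see \cite{Pao26} for a survey), but Greene proved it for non-split alternating links \cite[Theorem 1.1]{Gre13}. His argument has three steps. The Heegaard Floer correction terms of the cover agree with the $d$-invariant of the flow lattice of a Tait graph. This $d$-invariant determines the graph up to 2-isomorphism. Lastly, by theorems of Whitney, 2-isomorphic plane graphs have mutant diagrams. Greene also conjectured there that an alternating link in $S^3$ never shares its branched double cover with a non-alternating link.

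\vspace*{3mm}\noindent
{\bf Alternating links in thickened surfaces.}
In \cite{BDLW}, the flow lattices of the two Tait graphs and their $d$-invariants are shown to be invariants of alternating links in $\Si\times I$, unchanged by disc mutation but not complete. The Gordon-Litherland linking form of Boden and Karimi \cite{BK} is shown to be a strictly stronger mutation invariant of diagrams. For weakly prime diagrams it is a link invariant, as a consequence of Kindred's flyping theorem \cite{Kin22}. Three problems are left open \cite[Questions 5.16--5.18]{BDLW}: whether the linking form is a link invariant in general, whether it determines the mutation class, and whether the lattice $d$-invariant has a geometric meaning and extends beyond alternating links.

In related work, Boden, Chrisman and Karimi realised the Gordon-Litherland pairing as an intersection form \cite{BCK}, and Silver and Williams obtained link invariants from the Laplacian of a Tait graph over $\ZZ[H_1(\Si)]$ \cite{SW}. Moffatt and Oh proved a Whitney theorem for ribbon graphs \cite{MO}, in which mutation is not confined to discs.

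\vspace*{3mm}\noindent
{\bf Summary of results.}
Let $L\subseteq\Si\times I$ be a link with a cellular alternating diagram, and let $X(L)$ be the double cover of $\Si\times I$ which is branched along $L$ and trivial over the boundary. In Theorem~\ref{thm-complete}, we prove that two reduced alternating diagrams are related by disc mutations if and only if their links are Conway mutants, and that each of the following is a complete invariant: the manifold $X(L)$ relative to its boundary, the $\pi_1(\Si)$-equivariant flow lattice of a Tait graph lifted to the universal cover, and the equivariant $d$-invariants of its finite covers. No primeness hypothesis is needed.

Our main result, Theorem~\ref{thm-main}, removes all reference to the boundary. It says that the oriented manifold $X(L)$ determines $L$ among alternating links, up to mutation and orientation preserving homeomorphism of $\Si\times I$, with exactly one family of exceptions. In each genus $g\geq1$ there is a link $W_g$ with $2g+1$ components and $2g+1$ crossings, with mirror image $\ol W_g$, and the exceptional pairs are $W_g\#K$ and $\ol W_g\#K$, where $K$ is a non-split classical alternating link, possibly the unknot. In particular, Greene's theorem holds without exception for alternating knots in thickened surfaces.

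As applications, we answer the first question of \cite{BDLW} in the affirmative (Corollary~\ref{cor-linking}) and the second in the negative (Example~\ref{ex-incomplete}). Theorem~\ref{thm-correction} identifies the lattice $d$-invariant with the correction terms of a filling of $X(L)$. This answers the first half of the third question; we do not address its second half. In Theorem~\ref{thm-twins}, we show that the analogue of Greene's conjecture is false in every positive genus, so that both links in Theorem~\ref{thm-main} must be assumed alternating.

\vspace*{3mm}\noindent
{\bf Organisation.}
Section~\ref{sec-graphs} introduces diagrams and mutation and proves a Whitney theorem for periodic plane graphs. Section~\ref{sec-lattices} gives an equivariant form of Greene's lattice theorem. In Section~\ref{sec-cover}, we construct a model of $X(L)$ and study its homology and homeomorphisms. The main results are proved in Section~\ref{sec-main}.

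\vspace*{3mm}\noindent
{\bf Conventions.}
The surface $\Si$ is closed, connected and oriented, of genus $g\geq1$. We write $\Pi=\pi_1(\Si)$ and $I=[-1,1]$. The letter $N$ always denotes a normal subgroup of finite index in $\Pi$. Links are unoriented, graphs may have loops and parallel edges, and a cycle in a graph is a finite embedded circle. Homology has integer coefficients unless stated otherwise. We use freely that homotopic homeomorphisms of $\Si$ are isotopic \cite{Eps66}.

\section{Links, surfaces and periodic graphs}\label{sec-graphs}
In this section, we fix our terminology and show that the mutation class of an alternating diagram is determined by the cycles of its lifted Tait graph.

\subsection{Diagrams and Tait graphs}
Unless stated otherwise, a \textit{diagram} $D\subseteq\Si$ is alternating and \textit{cellular}, meaning that its regions are discs. We colour the regions as in \cite{BDLW}, so that every crossing has type A. The black Tait graph $G$ has a vertex in each black region and an edge through each crossing, and the white Tait graph is its surface dual $G^*$. The embedded graph $G$ determines $D$. Switching all crossings gives the mirror image $\ol D$, whose black graph is $G^*$. Objects attached to a second diagram $D'$ carry a prime.

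We write $\wh D,\wh G$ for the lifts to the universal cover of $\Si$, and $D_N,G_N$ for the lifts to the finite cover $\Si_N$ corresponding to $N$. The universal cover is a plane, and deleting a finite part of $\wh G$ leaves exactly one infinite component. Since $\Pi$ is torsion-free, no nontrivial element preserves a nonempty finite set of vertices, edges or faces of $\wh G$.

We call $D$ \textit{reduced} if it has no removable nugatory crossing, or equivalently if $\wh G$ has no loops and no bridges. Any diagram can be reduced by untwisting. We call $D$ \textit{weakly prime} if no disc whose boundary meets $D$ transversely in two points contains a crossing.

\begin{example}\label{ex-words}
Let $w$ be a cyclic word in which both of the letters $x,y$ occur. Travel around a horizontal circle on the torus, laying down a horizontal edge for each $x$ and attaching a vertical loop for each $y$. The result is the black graph $G_w$ of a reduced diagram $D_w$, and its dual is the graph of the word with $x$ and $y$ exchanged. The diagram has two horizontal strands, which cross over the black strip at each $x$ and over the white strip at each $y$. It is a knot when $w$ has odd length. \hfill$\Diamond$
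\end{example}

\begin{example}\label{ex-necklace}
Let $n\in\{2g,2g+1,2g+2\}$. Realise $\Si$ as the double cover of $S^2$ branched at $n$ equally spaced points of the equator and at $2g+2-n$ of the poles. The preimage of the equator is a cellular 4-valent graph with $n$ vertices. We call the two alternating diagrams on it, and their images under homeomorphisms, \textit{necklaces}.

For even $n$, a half-turn of $S^2$ exchanging the hemispheres lifts to an orientation preserving homeomorphism taking the necklace to its mirror image. For $n=2g+1$, let $W_g$ be the necklace with one black region; then $\ol W_g$ has two. The link $W_g$ has $2g+1$ components, and $W_1$ is the triaxial link. \hfill$\Diamond$
\end{example}

\subsection{Mutation and local summands}
A \textit{Conway mutation} of a link in $\Si\times I$ removes a ball whose boundary meets the link in four points, and reglues it by one of the three half-turns which exchange these points in pairs. Links related by isotopies and Conway mutations are \textit{mutants}. They have the same number of components.

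A \textit{disc mutation} is the corresponding operation on a disc in $\Si$ whose boundary meets $D$ in four points. It preserves colours, crossing types and cellularity. On $G$, it acts by one of the three nontrivial symmetries of a disc with two black and two white boundary arcs. We write $D\sim D'$ if the diagrams are related by disc mutations and isotopies of $\Si$.

A \textit{2-isomorphism} is a bijection between the edge sets of two graphs which preserves cycles in both directions. In a graph without bridges, a \textit{block} is a maximal set of edges any two of which lie on a common cycle. If $K$ is a connected alternating diagram on $S^2$, then $D\#K$ denotes a connected sum which respects the colours.

\begin{lemma}\label{lem-summands}
The disc mutation class of $D\#K$ depends only on those of $D$ and $K$. Every reduced diagram satisfies $D\sim D_0\#K$, where $D_0$ is weakly prime, $\wh G_0$ is the only infinite block of $\wh G$, and the blocks of the black graph of $K$ represent the $\Pi$-orbits of finite blocks of $\wh G$.
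\end{lemma}

\begin{proof}
Suppose that two edges of $D$ border a common region and that $K$ is attached to the first. Take a disc containing $K$ and a short arc of the second edge, joined across that region. The half-turn about the vertical axis moves $K$ to the second edge. Thus $K$ can be moved to any edge of $D$. The same move with the roles exchanged alters the point of attachment on $K$; here we rotate the complementary disc in $S^2$, which lies in $\Si$. Any mutation of $D$ or $K$ can therefore be performed away from the point of attachment. This proves the first statement.

Repeatedly replacing one-string tangles in discs by trivial arcs leads to a weakly prime diagram $D_0$, and the moves above gather the tangles into one summand $K$. The graph $\wh G$ is obtained from $\wh G_0$ by successively attaching finite graphs at single vertices. So it remains to show that no vertex disconnects the space $\wh G_0$.

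Such a vertex would occur at two corners of one face. This gives a circle which meets $\wh D_0$ in two points, on different edges, and so encloses a crossing. The two edges border the same black region, so they are inequivalent under $\Pi$. Hence the circle projects to an embedded null-homotopic circle in $\Si$, contradicting weak primeness.
\end{proof}

\subsection{A periodic Whitney theorem}
We adapt the classical decomposition of a graph along its two-vertex cuts. Suppose that $D$ is weakly prime. For a nonempty finite set $A$ of edges of $\wh G$, let $\kappa(A)$ be the number of vertices meeting both $A$ and its complement $A^c$. Then $\kappa(A)\geq2$. If $\kappa(A)=2$, we call $A$ a \textit{pocket}, and we call the two vertices its \textit{terminals}. Every single edge is a pocket.

\begin{lemma}\label{lem-pockets}
Let $D$ and $D'$ be weakly prime.
\begin{enumerate}
\item[(a)] Pockets and their complements are connected, and the maximal pockets partition the edges of $\wh G$.
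\item[(b)] Every 2-isomorphism $\wh G\to\wh G'$ preserves maximal pockets.
\item[(c)] There are disjoint discs in $\Si$, each with boundary meeting $D$ in four points, such that the sets of crossings in their lifts are exactly the maximal pockets.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty finite set $A$, let $B(A)$ be the graph with a node for each component of $A$ or $A^c$, and an edge for each vertex common to $A$ and $A^c$. It is finite, connected and bridgeless. For a pocket it has two edges, so it is a 2-cycle and both $A$ and $A^c$ are connected.

The inequality $\kappa(A\cup A')+\kappa(A\cap A')\leq\kappa(A)+\kappa(A')$ shows that the union of two pockets with a common edge is a pocket. The terminals of a pocket lie on a common face, namely any face bordered by both $A$ and $A^c$. So there are finitely many orbits of pairs of terminals, and each pair belongs to finitely many pockets. Hence pockets have bounded size, and (a) follows.

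By the Mayer-Vietoris sequence with $\ZZ/2$ coefficients, the first Betti number of $B(A)$ is the dimension of $H_1(\wh G)/(H_1(A)\oplus H_1(A^c))$. It is therefore preserved by 2-isomorphisms. It equals $1$ for a pocket. Conversely, if it equals $1$ then $B(A)$ is a cycle, and the complement of the infinite component of $A^c$ is a pocket containing $A$. This proves (b).

Let $A$ be a maximal pocket. Adding the edges enclosed by a cycle of $A$ creates no new terminal, so the bounded faces of $A$ contain no other edges. Neither terminal disconnects $A$, so each occurs once on its outer boundary. Thus $A$ lies in a disc meeting the rest of $\wh G$ only at the terminals. These discs can be chosen equivariantly with disjoint interiors. Shrinking them slightly and projecting to $\Si$ gives (c).
\end{proof}

Choose a path between the terminals of each maximal pocket, equivariantly, and regard it as a single edge. This gives a plane graph $\wh C$ whose quotient $C\subseteq\Si$ is cellular. We call $C$ the \textit{core}. Its diagram is obtained by replacing each disc in (c) by a single crossing. The core of a general reduced diagram is defined to be that of $D_0$.

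\begin{theorem}\label{thm-Whitney}
Let $D$ and $D'$ be reduced, and let $\wh\varphi\co\wh G\to\wh G'$ be a $\Pi$-equivariant 2-isomorphism. Then $D\sim D'$. Moreover, there is an isotopy of $\Si$ taking $C$ to $C'$ which matches their edges as $\wh\varphi$ matches the maximal pockets.
\end{theorem}

\begin{proof}
Since $\wh\varphi$ preserves blocks, the summands $K,K'$ of Lemma~\ref{lem-summands} have 2-isomorphic black graphs. Reduced classical alternating diagrams with this property are mutants \cite{Gre13}. So we may assume that $D$ and $D'$ are weakly prime.

The cycles of $\wh C$ are the sets of maximal pockets met by those cycles of $\wh G$ which lie in no single pocket. Thus $\wh\varphi$ induces a 2-isomorphism $\wh C\to\wh C'$. By maximality, the only pockets of $\wh C$ are single edges, so $\wh C$ is simple and 3-connected. Its finite bonds are the minimal nonempty finite sets of edges meeting every cycle evenly. A finite bond is the set of edges at a vertex exactly when any two other edges lie on a cycle avoiding it. Therefore the 2-isomorphism comes from an equivariant isomorphism of graphs.

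This isomorphism preserves faces, by Tutte's criterion \cite{Tut63}: a cycle $Z$ bounds a face if and only if the space $\wh C\sm Z$ is connected. We recall why the criterion holds here. A cycle which bounds no face has edges on both sides. Suppose that $Z$ bounds a face and $\wh C\sm Z$ has a finite component $B$. The unbounded region of $Z\cup B$ meets $Z$ along one arc, and the edges lying neither in this region nor on this arc form a pocket with several edges. This is impossible.

Hence the isomorphism extends to an equivariant homeomorphism of the plane. The induced homeomorphism of $\Si$ acts trivially on $\Pi$, so it is isotopic to the identity. We may now assume that $D$ and $D'$ agree outside the discs of Lemma~\ref{lem-pockets}.

Let $A$ be a maximal pocket, and join its terminals by a new edge $e_\infty$. The paths in $A$ between the terminals are the nonempty intersections of $A$ with cycles not contained in $A$. So $\wh\varphi$ gives a 2-isomorphism $A+e_\infty\to\wh\varphi(A)+e_\infty$ of finite 2-connected plane graphs, fixing $e_\infty$. By Whitney's theorem \cite{Whi33}, it is a composition of twists along two-vertex cuts and an isomorphism. In a suitable embedding in $S^2$, each twist is realised by a symmetry of a disc whose boundary meets the graph in the two vertices. Any two embeddings of a 2-connected graph in $S^2$ are related by reflections of such discs \cite[Theorem 2.6.8]{MT01}.

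Up to a homeomorphism of $S^2$, each of these moves may be made on the side not containing $e_\infty$, where it is a disc mutation. After the moves, the two tangles differ by an isotopy and a symmetry of their disc, which is at most one further mutation.
\end{proof}

\section{Lattices}\label{sec-lattices}
In this section, we recall Greene's results on the $d$-invariants of graph lattices and make them equivariant.

\subsection{Cuts, flows and \textit{d}-invariants}
Let $G$ be a finite connected graph with an oriented edge set $E$, regarded as an orthonormal basis of $\ZZ^E$. Write $|x|=\langle x,x\rangle$. The \textit{flow lattice} is $\cF(G)=H_1(G)\subseteq\ZZ^E$, and the \textit{cut lattice} $\cC(G)$ is its orthogonal complement, which is generated by the vertex cuts. Orthogonal projection identifies the finite group
\[
\Jac(G)=\ZZ^E/(\cF(G)\oplus\cC(G))
\]
with the discriminant groups of both lattices. We write $\ol x$ for the class of $x$.

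Let $\La$ be a positive definite integer lattice. A covector $\chi\in\La^*$ is \textit{characteristic} if $\langle\chi,x\rangle\equiv|x| \pmod 2$ for all $x\in\La$. The classes of such covectors modulo $2\La$ form a torsor $\cX(\La)$ over $\La^*/\La$. A covector of least norm in its class is \textit{short}, and the \textit{$d$-invariant} assigns to the class of a short covector $\chi$ the number $(|\chi|-\rk\La)/4$. An isomorphism of $d$-invariants \textit{over} an isomorphism $\psi$ of discriminant groups is a $\psi$-equivariant bijection of torsors preserving $d$.

Call an embedding $\La\subseteq\ZZ^n$ \textit{tight} if every short covector of $\La$ is the projection of a vector with all entries $\pm1$. The following are Corollary 3.4 and Propositions 2.7 and 2.8 of \cite{Gre13}.

\begin{theorem}[Greene]\label{thm-Greene}\leavevmode
\begin{enumerate}
\item[(a)] Both $\cF(G)$ and $\cC(G)$ are tight in $\ZZ^E$. Pairing the two projections of each characteristic vector of $\ZZ^E$ gives an isomorphism $(\cX(\cF(G)),d)\cong(\cX(\cC(G)),-d)$ over the identity of $\Jac(G)$.
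\item[(b)] If $(\cX(\La_1),d)\cong(\cX(\La_2),-d)$ over $\psi$, then the lattice $\{x+y\in\La_1^*\oplus\La_2^*\mid\psi(\ol x)=\ol y\}$ has an orthonormal basis. In it, $\La_1$ and $\La_2$ are tight and are each other's orthogonal complements.
\item[(c)] Let $\La\subseteq\ZZ^m$ and $\La\subseteq\ZZ^n$ be tight. Suppose that $\La$ has a basis whose entries in $\ZZ^m$ are all $0$ or $1$, and that no coordinate of $\ZZ^m$ vanishes on $\La$. Then the identity of $\La$ extends to an isometric embedding $\ZZ^m\to\ZZ^n$.
\end{enumerate}
\end{theorem}

The next lemma is Greene's argument, with the discriminant groups kept in view.

\begin{lemma}\label{lem-natural}
Let $G$ and $G'$ be finite connected graphs without loops or bridges, whose flow lattices have isomorphic $d$-invariants over $\psi\co\Jac(G)\to\Jac(G')$. Then there is a 2-isomorphism $\varphi$ with $\psi(\ol e)=\pm\ol{\varphi(e)}$ for every edge $e$.
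\end{lemma}

\begin{proof}
By (a) and (b), gluing $\cF(G)$ to $\cC(G')$ along $\psi$ gives a lattice $\La$ with an orthonormal basis. After reorienting edges, both lattices have bases as in (c). For $\cF(G)$, take directed cycles from an ear decomposition. For $\cC(G')$, order the vertices and take the cuts of the initial segments. We obtain isometric embeddings $i\co\ZZ^E\to\La$ and $i'\co\ZZ^{E'}\to\La$, so that
\[
\rk\cF(G)+\rk\cC(G')\geq\max(|E|,|E'|).
\]
Adding this to the inequality with $G,G'$ exchanged shows that $\rk\La=|E|=|E'|$. Hence $i$ and $i'$ are isomorphisms, and $u=(i')^{-1}i$ is a signed permutation taking $\cF(G)$ to $\cC(G')^\perp=\cF(G')$. If $i(e)=x+y$ as in (b), then $\ol x=\ol e$ and $\ol y=\ol{u(e)}$. The underlying permutation of $u$ is the required $\varphi$.
\end{proof}

\subsection{An equivariant Torelli theorem}
We return to Tait graphs. The deck group $\Pi/N$ acts on $\Jac(G_N)$.

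\begin{theorem}\label{thm-Torelli}
Let $D$ and $D'$ be reduced. Suppose that for every $N$, the $d$-invariants of $\cF(G_N)$ and $\cF(G'_N)$ are isomorphic over a $\Pi/N$-equivariant map $\psi_N$. Then there is a $\Pi$-equivariant 2-isomorphism $\wh\varphi\co\wh G\to\wh G'$.

It can be chosen so that the induced bijection $b\co E\to E'$ has the following property for a cofinal sequence of subgroups $N$: if $\wt e$ is an edge of $G_N$ over $e$, then $\psi_N$ takes the class of $\wt e$ to plus or minus the class of an edge over $b(e)$.
\end{theorem}

\begin{proof}
Let $\ell\geq2$ bound the lengths of the facial walks of $G$ and $G'$. Since $\Pi$ is residually finite, we may restrict to subgroups $N$ so small that all closed walks of length at most $\ell$ in $G_N$, $G_N'$ and their duals are contractible. These graphs then have no loops or bridges, and Lemma~\ref{lem-natural} gives a 2-isomorphism $\varphi_N\co G_N\to G_N'$.

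We first make $\varphi_N$ equivariant. Call edges $e,f$ of $G_N$ equivalent if $\ol e=\pm\ol f$. If also $e\neq f$, then $e\mp f$ is a vector of norm $2$ in $\cF(G_N)\oplus\cC(G_N)$. Neither summand has a vector of norm $1$, so $e\mp f$ lies in one of them. The reflection in $e\mp f$ thus preserves $\cF(G_N)$, and so transposing $e$ and $f$ preserves cycles. Moreover, $e$ and $f$ form a 2-cycle in $G_N$ or its dual, and this cycle lifts to the universal cover. If $f$ were a translate of $e$, a nontrivial element of $\Pi$ would preserve the two vertices of the lift.

Therefore $\Pi/N$ permutes the equivalence classes freely. Since $\psi_N$ is equivariant, so is the bijection of classes induced by $\varphi_N$. Keep $\varphi_N$ on one class from each orbit and extend it equivariantly. This changes it only by permutations within classes, so it still satisfies Lemma~\ref{lem-natural}.

Next we pass to the universal cover. Let $\Gamma$ be the bipartite incidence graph between the edges of $\wh G$ and its cycles of length at most $\ell$. These cycles generate $H_1(\wh G;\ZZ/2)$, so the components of $\Gamma$ correspond to the blocks of $\wh G$. By Lemma~\ref{lem-summands}, their stabilisers are either trivial or equal to $\Pi$. By the choice of $N$, the quotient $\Gamma/N$ is the corresponding incidence graph of $G_N$. Thus $\varphi_N$ gives an equivariant isomorphism $\Gamma/N\to\Gamma'/N$, which covers an isomorphism of finite graphs $\Gamma/\Pi\to\Gamma'/\Pi$. One such isomorphism occurs for a cofinal sequence of $N$. Use it to identify $\Gamma/\Pi$ with $\Gamma'/\Pi$.

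Over a component $B$ of this graph, the coverings $\Gamma$ and $\Gamma'$ have monodromies $\nu,\nu'\co\pi_1(B)\to\Pi$ which are conjugate modulo every $N$. By residual finiteness they have the same kernel. So either both are trivial, or both are onto and $\nu'=a\nu$ for an automorphism $a$ of $\Pi$. In the second case, $a(\ga)$ is conjugate to $\ga$ in every finite quotient, for each $\ga\in\Pi$. Surface groups are conjugacy separable \cite{Ste72}, and an automorphism of $\Pi$ which preserves every conjugacy class is inner \cite{Gro74}. So $\nu$ and $\nu'$ are conjugate in either case.

The identification therefore lifts to an equivariant isomorphism $\Gamma\to\Gamma'$. The resulting bijection $\wh\varphi$ of edges preserves the cycles of length at most $\ell$. Hence it preserves the mod $2$ cycle space, whose minimal nonzero elements are the cycles. It covers the same bijection $b$ as the maps $\varphi_N$ in our sequence.
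\end{proof}

\section{The branched double cover}\label{sec-cover}
In this section, we realise the branched double cover as a hypersurface in a definite 4-manifold. This identifies the lattice $d$-invariant geometrically, and it leads to strong restrictions on homeomorphisms.

\subsection{A model of the cover}
\begin{definition}
Let $L\subseteq\Si\times I$ be a link which is null-homologous modulo $2$. Then $X(L)$ is the double cover of $\Si\times I$ branched along $L$ and trivial over $\Si\times\partial I$, with the lifted orientation. Its deck involution is $\tau$, and $r\co X(L)\to\Si$ is the projection.
\end{definition}

The cover is defined by mod $2$ intersection with a spanning surface. It is unique because the first homology of the complement of $L$ is generated by meridians and boundary curves. We write $X(D)$, or just $X$, when $L$ is given by a diagram $D$.

Choose a smooth function $\eta\co\Si\to(-1,1)$ which is negative on black regions, positive on white regions, and vanishes transversely along $D$ away from the crossings. Near each crossing $e$, arrange that $\eta=x_1^2-x_2^2$ in oriented coordinates in which $e$ is the oriented $x_2$-axis and the dual edge $e^*$ is the $x_1$-axis. Let $\De$ be the disc of all $z=z_1+iz_2\in\CC$ with $z^2\in I+iI$, and set
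\[
X_0=\{(x,z)\in\Si\times\De\mid\RE z^2=\eta(x)\}.
\]
The map $(x,z)\mapsto(x,\IM z^2)$ makes $X_0$ a double cover of $\Si\times I$ branched along the 4-valent graph $D\times\{0\}$, with $\tau(x,z)=(x,-z)$. It has boundary components $\Si_1,\dots,\Si_4$, where $z$ lies in the $j$th quadrant on $\Si_j$. Let $m_j\co\Si\to\Si_j$ be the inverse of the projection; we use the same symbol for the induced map on homology. Thus $\tau m_1=m_3$ and $\tau m_2=m_4$.

Near a crossing, put $p=x_2+iz_1$ and $q=x_1+i\varepsilon z_2$, where $\varepsilon=\pm1$ is the same at all crossings. Then $X_0$ is the cone $p\ol p=q\ol q$, and $\tau$ is complex conjugation. Blow up the origin, and call the exceptional sphere $S_e$. In the chart $q=\xi p$, the proper transform of the cone is the solid torus $\xi\ol\xi=1$. Its core $k_e$ is the equator of $S_e$, and $\tau(p,\xi)=(\ol p,\ol\xi)$ reverses $k_e$.

The quotient of this solid torus by $\tau$ is a rational tangle. In the angular coordinates of $p$ and $q$, the meridian has slope $(1,1)$. The two smoothings of the crossing are obtained by adding a small constant to $\eta$, and their meridians have slopes $(1,0)$ and $(0,1)$. So the tangle is a single crossing, and changing $\varepsilon$ switches it. Choose $\varepsilon$ so that it has type A. The proper transform of $X_0$ is then $X(D)$.

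\subsection{Homology and correction terms}
Identify the edges of $G^*$ with those of $G$, orienting each $e^*$ from $e$ by the same rule. Write $[\al]\in H_1(\Si)$ for the class of $\al\in\cF(G)$, and $[\be]^*$ for the class of $\be\in\cF(G^*)$. Both maps are onto, with kernels $\cC(G^*)$ and $\cC(G)$, respectively \cite[Theorem 3.6]{BDLW}. Counting intersections gives
\begin{equation}\label{eq-intersection}
[\al]\cdot[\be]^*=\delta\langle\al,\be\rangle,
\end{equation}
where the sign $\delta$ depends only on the rule. Define $k\co\ZZ^E\to H_1(X)$ by sending $e$ to the class of $k_e$.

\begin{lemma}\label{lem-relations}
The image of $k$ is the kernel of $r_*\co H_1(X)\to H_1(\Si)$. With suitable conventions for orienting $k_e$ and $e^*$, independent of $D$, we have $m_1+m_3=m_2+m_4$ and
\[
k(\al)=(m_2-m_1)[\al],\qquad k(\be)=(m_4-m_1)[\be]^*
\]
for all $\al\in\cF(G)$ and $\be\in\cF(G^*)$.
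\end{lemma}

\begin{proof}
Collapsing each $k_e$ to a point gives $X_0$. This space deformation retracts to the preimage of $\Si\times\{0\}$, which is the graph $D$ with two copies of every region attached. So $H_1(X_0)=H_1(\Si)$, proving the first statement.

Over each $x\in G$, the arc $z_2=(z_1^2-\eta(x))^{1/2}$ joins $\Si_1$ to $\Si_2$. Over an edge $e$ these arcs sweep out a rectangle, given near the crossing by $q=i\varepsilon(p\ol p)^{1/2}$. Its proper transform has one new boundary circle, which runs once around $k_e$. Summing over $\al$ gives the first formula up to a universal sign, which we absorb into the orientation of $k_e$. The second formula is obtained in the same way over $G^*$, and its sign is absorbed into the orientation of $e^*$. Applying $\tau$ to the first formula gives $m_3-m_4=m_2-m_1$.
\end{proof}

Choose any Heegaard splitting $S^3=U_-\cup(\Si\times I)\cup U_+$. Let $Y(D)$ be the closed manifold obtained from $X(D)$ by gluing copies of $U_+$ to $\Si_1,\Si_2$ and copies of $U_-$ to $\Si_3,\Si_4$, using the maps $m_j$.

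\begin{theorem}\label{thm-correction}
The map $k$ induces an isomorphism $\Jac(G)\cong H_1(Y(D))$. For an orientation of $Y(D)$ whose restriction to the handlebodies is independent of $D$, the Heegaard Floer correction terms of $Y(D)$ are isomorphic to the $d$-invariant of $\cF(G)$ over this isomorphism.
\end{theorem}

\begin{proof}
Write $S^4=B^4\cup(S^3\times I)\cup B^4$. Identify $\Si\times\De$ with $(\Si\times I)\times I$, fibrewise over $\Si$, so that the $\Si_j$ go to the four corners, with $z_2$ pointing towards $U_+$ and $z_1$ along the last factor. Blowing up at the crossings gives a closed manifold $Z$. Orient it so that the spheres $S_e$ form an orthonormal basis of $H_2(Z)=\ZZ^E$. Then $Y=X\cup(U_\pm\times\partial I)$ divides $Z$ into two pieces. Let $M_+$ be the piece containing the 4-balls and the set $\RE z^2>\eta$, let $M_-$ be the other, and orient $Y$ as $\partial M_+$.

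The proper transform of $G\times I$ lies in $M_+$, and that of $G^*\times iI$ lies in $M_-$. Near a crossing they are the lines $q=0$ and $p=0$, so each meets $S_e$ once, with a sign independent of $e$. For a flow $\al$, cap off $\al\times I$ in the two balls. This gives a cycle in $M_+$ representing $\pm\al$. For a face $R$ of $G^*$, the boundary of $R\times iI$ gives a cycle in $M_-$ representing the corresponding vertex cut of $G$, up to sign.

By Lemma~\ref{lem-relations}, the quotient of $H_1(Y)$ by the $k_e$ is $H_1(S^3)=0$. So the Mayer-Vietoris map $\ZZ^E\to H_1(Y)$, which is $\pm k$, is onto. It kills $\cF(G)\oplus\cC(G)$, and hence $Y$ is a rational homology sphere. The same sequence shows that $H_1(M_\pm)=0$ and that $H_2(M_+)\oplus H_2(M_-)$ embeds in $\ZZ^E$. The two summands are orthogonal and contain $\cF(G)$ and $\cC(G)$, so they equal these lattices. Thus $H_1(Y)=\Jac(G)$, and restriction from $M_+$ identifies the spin$^c$ structures on $Y$ with $\cX(\cF(G))$.

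We finish by the two-sided argument at the end of \cite{Gre15}. If a rational homology sphere $Y$ bounds a positive definite manifold $M$, then $d(Y,\mathfrak s|_Y)\leq(c_1(\mathfrak s)^2-b_2(M))/4$ for every spin$^c$ structure $\mathfrak s$ on $M$ \cite[Theorem 9.6]{OS03}. Also $d$ changes sign with the orientation. Applied to $M_+$ and $M_-$, these facts give $-d_{\cC(G)}\leq d(Y)\leq d_{\cF(G)}$ on corresponding classes. The outer terms agree by Theorem~\ref{thm-Greene}(a).
\end{proof}

Let $H=H_1(\Si;\QQ)$, and let $\cH\subseteq\QQ^E$ be the space of \textit{harmonic} vectors, those which are flows in both $G$ and $G^*$. It is the orthogonal complement of $\cC(G)\oplus\cC(G^*)$, and both $[\,\cdot\,]$ and $[\,\cdot\,]^*$ map it isomorphically to $H$. Let $\theta\co\QQ^E\to\cH$ be the orthogonal projection. Define $J\co H\to H$ by $J[x]^*=[x]$ for $x\in\cH$. By \eqref{eq-intersection}, the form
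\[
(a,b)_D=\delta\,(Ja\cdot b)
\]
is symmetric and positive definite. The map $J$ is skew-adjoint for it, since $(Ja,b)_D=\delta\,(Jb\cdot Ja)=-(a,Jb)_D$. So the eigenvalues of $J$ are nonzero and purely imaginary.

\begin{lemma}\label{lem-homology}
The map $\mu=m_2-m_1$ is injective, $H_1(X;\QQ)=m_1H\oplus\mu H$, and
\[
m_j=m_1+\mu s_j,\qquad\text{where }(s_1,s_2,s_3,s_4)=(0,\,1,\,1+J,\,J).
\]
Any two of the subspaces $V_j=m_jH$ are complementary. Over the integers, $\ker k=\cC(G)\oplus\cC(G^*)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-relations}, $k$ kills both cut lattices, and $H_1(X;\QQ)=m_1H+k(\cH)=m_1H+\mu H$. By duality, this space has dimension at least $\frac12b_1(\partial X)=4g$. So the sum is direct and $\mu$ is injective. The formulas for $m_j$ follow by applying Lemma~\ref{lem-relations} to harmonic vectors. All differences $s_i-s_j$ with $i\neq j$ are invertible, so the $V_j$ are pairwise complementary.

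If $k(x)=0$, then Theorem~\ref{thm-correction} gives $x=\al+c$ with $\al\in\cF(G)$ and $c\in\cC(G)$. Then $\mu[\al]=0$, so $\al\in\cC(G^*)$.
\end{proof}

\subsection{Homeomorphisms}
The next result shows that $X(D)$ very nearly remembers its projection to $\Si$.

\begin{theorem}\label{thm-dichotomy}
Every homeomorphism $h\co X(D)\to X(D')$ respects the partition $\{1,3\}$, $\{2,4\}$ of the boundary components. Suppose that $hm_1=m_1'$, and write $hm_3=m_3'\si$.
\begin{enumerate}
\item[(a)] If $h(\Si_2)=\Si_2'$, then $r'h$ and $r$ induce the same map on $\pi_1$.
\item[(b)] If $h(\Si_2)=\Si_4'$, then $\si$ acts as $-1$ on $H_1(\Si)$.
\end{enumerate}
\end{theorem}

When $hm_1=m_1'$, we call $h$ \textit{straight} in case (a) and \textit{crossed} in case (b). Since $\Si$ is aspherical, a straight homeomorphism is isotopic to one with $hm_j=m_j'$ for all $j$. It also lifts, for each $N$, to a straight and $\Pi/N$-equivariant homeomorphism $h_N\co X(D_N)\to X(D_N')$.

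\begin{lemma}\label{lem-finite}
Every self-homeomorphism of $X(D)$ acts with finite order on $H_1(X;\QQ)$.
\end{lemma}

\begin{proof}
Since $H_1(\partial X;\QQ)\to H_1(X;\QQ)$ is onto, duality shows that a class in $H_2(X,\partial X;\QQ)$ is determined by its boundary. As the $V_j$ are pairwise complementary, the boundary of a nonzero class involves at least three components of $\partial X$. So every connected oriented surface representing a nonzero class has negative Euler characteristic. In this situation the Thurston seminorm is a norm \cite[Theorem 1]{Thu86}. The automorphisms of a lattice which preserve a norm form a finite group, and the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dichotomy}]
For distinct $i,j,l$ and $a\in H$, Lemma~\ref{lem-homology} gives
\begin{equation}\label{eq-projection}
m_ia\equiv m_j(s_j-s_l)^{-1}(s_i-s_l)a\pmod{V_l}.
\end{equation}
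Let $n$ be the fourth index. Projecting $V_i$ to $V_j$ along $V_l$, and then back along $V_n$, gives the cross-ratio
\[
\frac{(s_i-s_l)(s_j-s_n)}{(s_j-s_l)(s_i-s_n)}.
\]
Up to inversion, it depends only on the partition $ij\,|\,ln$. It is $J^2$ for $13\,|\,24$, it is $1-J^{-2}$ for $12\,|\,34$, and it is $1-J^2$ for $14\,|\,23$. The first has negative eigenvalues and the others have positive eigenvalues. This proves the first statement.

Now suppose $hm_1=m_1'$. The self-homeomorphism $\rho=h^{-1}\tau'h\tau$ satisfies $\rho m_1=m_1\si$. So the map $P=\si_*$ on $H$ has finite order, by Lemma~\ref{lem-finite}. By \eqref{eq-projection},
\[
m_1a\equiv-m_3J^{-1}a\pmod{V_2},\qquad m_1a\equiv-m_3Ja\pmod{V_4}.
\]
Apply $h$ to the first congruence and compare it with the congruences for $D'$. In case (a) we get $J'P=J$, so $(Pa,b)_{D'}=(a,b)_D$. In case (b) we get $P=J'J$, so $(Pa,b)_D=-(Ja,Jb)_{D'}$. Thus $P$, respectively $-P$, is a positive self-adjoint operator of finite order. Hence $P=1$ in case (a) and $P=-1$ in case (b).

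In case (a), $r'h$ and $r$ therefore agree on $V_1\oplus V_3$, and so they induce the same map $H_1(X)\to H_1(\Si)$. Let $f,f'\co\pi_1(X)\to\Pi$ be induced by $r$ and $r'h$, with base point in $\Si_1$. Put $N_0=\Pi$ and $N_{i+1}=N_i^2[N_i,N_i]$. Suppose inductively that $f^{-1}(N_i)=f'^{-1}(N_i)$. Then $h$ lifts to a homeomorphism $X(D_{N_i})\to X(D'_{N_i})$ which again falls under case (a). By what we have just shown, $f$ and $f'$ induce the same map from $f^{-1}(N_i)$ to $H_1(N_i)$, so $f^{-1}(N_{i+1})=f'^{-1}(N_{i+1})$.

Surface groups are residually finite 2-groups, so $\bigcap N_i=1$ and $\ker f=\ker f'$. Both maps are left inverses of $m_{1*}$, and hence $f=f'$.
\end{proof}

\section{Main results}\label{sec-main}
In Section~\ref{subsec-complete}, we give complete invariants of the mutation class and apply them to the linking form. In Section~\ref{subsec-classification}, we classify the manifolds $X(L)$ with no condition on the boundary. Section~\ref{subsec-twins} shows that this classification does not extend to pairs in which only one link is alternating.

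\subsection{Complete mutation invariants}\label{subsec-complete}
Let $\wh\cF_b(D)$ and $\wh\cF_w(D)$ be the lattices of finitely supported integer flows on $\wh G$ and $\wh G^*$, with their $\Pi$-actions. The vertex cuts of $\wh G$ form a basis for $\wh\cF_w(D)$. So this lattice is described by a finite Hermitian matrix over $\ZZ[\Pi]$, the Laplacian of $G$, and equivariant isometry is congruence of such matrices.

\begin{theorem}\label{thm-complete}
Let $D$ and $D'$ be reduced, cellular, alternating diagrams of links $L,L'\subseteq\Si\times I$. The following are equivalent.
\begin{enumerate}
\item The diagrams $D$ and $D'$ are related by disc mutations and isotopies.
\item The links $L$ and $L'$ are mutants.
\item There is a homeomorphism $X(L)\to X(L')$ which covers the identity of $\Si\times\partial I$ on the boundary.
\item There is a $\Pi$-equivariant isometry $\wh\cF_w(D)\cong\wh\cF_w(D')$.
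\item For every $N$, the $d$-invariants of $\cF(G_N)$ and $\cF(G_N')$ are isomorphic over a $\Pi/N$-equivariant isomorphism of discriminant groups.
\end{enumerate}
\end{theorem}

By taking mirror images, either colour may be used in (4) and (5). The proof rests on the following lemma, whose last statement is needed in Section~\ref{subsec-classification}.

\begin{lemma}\label{lem-straight}
Let $D$ and $D'$ be reduced, and let $h\co X(D)\to X(D')$ be straight. Then {\rm(5)} holds, and there is an equivariant 2-isomorphism $\wh G\to\wh G'$ whose induced bijection $b\co E\to E'$ satisfies $h_*k(e)=\pm k'(b(e))$ for all $e$.
\end{lemma}

\begin{proof}
After an isotopy, $h_N$ extends by the identity over the handlebodies to an orientation preserving homeomorphism $Y(D_N)\to Y(D_N')$. Theorem~\ref{thm-correction} gives an isomorphism of $d$-invariants over a map $\psi_N$. By Lemma~\ref{lem-relations}, for every $x$ there is an $x'$ with $h_{N*}k(x)=k'(x')$, and then $\psi_N(\ol x)=\ol{x'}$. This description does not involve the handlebodies, and $k$, $k'$ and $h_N$ are equivariant. So $\psi_N$ is equivariant, proving (5).

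Take $b$ from Theorem~\ref{thm-Torelli}. For $N$ in the cofinal sequence, we have
\[
h_{N*}k(\wt e)=k'(\pm\wt e\,'+\al+c)=\pm k'(\wt e\,')+\mu'[\al]
\]
for an edge $\wt e\,'$ over $b(e)$, a flow $\al$ and a cut $c$ of $G'_N$. Projecting to $X(D')$ shows that $h_*k(e)\mp k'(b(e))=\mu'(a)$, with $a$ in the image of $H_1(\Si_N)\to H_1(\Si)$. One sign occurs for a cofinal set of $N$, and for this sign $a$ is independent of $N$ because $\mu'$ is injective. Then $a$ is divisible by every positive integer, so $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-complete}]
Clearly (1) implies (2). That (2) implies (3) is Viro's argument \cite{Vir76}. Each half-turn of a Conway sphere lifts to a translation of the covering torus. This is isotopic to the identity, so regluing by it does not change the cover relative to its boundary.

Given $h$ as in (3), compose with $\tau'$ if necessary so that $hm_1=m_1'$. Then $\si=\id$, so $h$ is straight by Theorem~\ref{thm-dichotomy}, and Lemma~\ref{lem-straight} gives (5). Theorems~\ref{thm-Torelli} and~\ref{thm-Whitney} show that (5) implies (1).

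Next, consider a disc mutation. The net amount of a flow on $\wh G^*$ which enters a lift of the disc through one white arc leaves it through the other. So the natural bijection of edges preserves flows, provided that we negate the edges in the discs when the white arcs are exchanged. Hence (1) implies (4).

Finally, the covering projection $p_N$ maps $\wh\cF_w(D)$ onto $\cC(G_N)$, and
\[
\langle p_Nx,p_Ny\rangle=\sum_{\ga\in N}\langle x,\ga y\rangle.
\]
An isometry as in (4) therefore descends to an equivariant isometry $\cC(G_N)\cong\cC(G_N')$. Theorem~\ref{thm-Greene}(a) now gives (5).
\end{proof}

The Gordon-Litherland linking forms of the checkerboard surfaces $F_b,F_w$ are
\[
\cL_{F_b}(\al,\al')=\langle\al,\al'\rangle+[\al]\cdot[\al'],\qquad
\cL_{F_w}(\be,\be')=-\langle\be,\be'\rangle+[\be]^*\cdot[\be']^*,
\]
and they are unchanged by disc mutation \cite[Theorem 4.6, Lemma 5.7, Theorem 5.10]{BDLW}. Since (2) implies (1), we obtain the following.

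\begin{corollary}\label{cor-linking}
The isomorphism types of the linking forms $\cL_{F_b}$ and $\cL_{F_w}$ of a reduced, cellular, alternating diagram depend only on the link, and indeed only on its mutation class.
\end{corollary}

\begin{example}\label{ex-incomplete}
In the basis given by the horizontal circle and the vertical loops, both linking forms of the diagram $D_w$ of Example~\ref{ex-words} depend only on how often each letter occurs in $w$. So the five-crossing knots given by $xxxyy$ and $xxyxy$ have isomorphic linking forms. The lattice $\wh\cF_b$ of the first has vectors of norm $2$, coming from its two parallel loops. That of the second has none, since its lifted graph is simple. By Theorem~\ref{thm-complete} the knots are not mutants, even after a homeomorphism of the torus. Thus the linking forms are not complete. \hfill$\Diamond$
\end{example}

\subsection{The homeomorphism classification}\label{subsec-classification}
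Write $L\approx L'$ if $L'$ is a mutant of the image of $L$ under an orientation preserving homeomorphism of $\Si\times I$. Up to isotopy, such a homeomorphism is either $f\times\id$ with $f$ orientation preserving, or $f\times(-\id)$ with $f$ orientation reversing \cite{Wal68}. In both cases it takes the alternating link with black graph $G$ to the one with black graph $f(G)$.

\begin{theorem}\label{thm-main}
Let $L,L'\subseteq\Si\times I$ be links with cellular alternating diagrams. Then $X(L)\cong X(L')$ as oriented manifolds if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $L\approx L'$.
\item[(ii)] After possibly exchanging the links, $L\approx W_g\#K$ and $L'\approx\ol W_g\#K$ for a non-split classical alternating link $K$, which may be the unknot.
\end{enumerate}
The two cases are mutually exclusive.
\end{theorem}

\begin{corollary}
Among alternating knots in $\Si\times I$ with cellular diagrams, and more generally among such links with at most $2g$ components, the oriented manifold $X(L)$ is a complete invariant of $L$ up to mutation and orientation preserving homeomorphism.
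\end{corollary}

To prove the theorem, we determine exactly when a crossed homeomorphism exists. The construction in the next lemma, like that in Section~\ref{subsec-twins}, uses commuting involutions. This is a classical source of links with the same cover; see \cite{Pao26}.

\begin{lemma}\label{lem-shear}
If $D_0$ is a necklace, then there is a crossed homeomorphism $X(D_0\#K)\to X(\ol D_0\#K)$ for every $K$.
\end{lemma}

\begin{proof}
Let $\vartheta_1,\dots,\vartheta_n$ be the branch points on the equator, in cyclic order. Let $\Theta\subseteq S^2\times I$ consist of the vertical arcs over all $2g+2$ branch points, together with slanted segments over the equator from $(\vartheta_j,\frac12)$ to $(\vartheta_{j+1},-\frac12)$. Let $u,v$ be a basis of $(\ZZ/2)^2$. Label the slanted segments by $v$, the segments $\{\vartheta_j\}\times[-\frac12,\frac12]$ by $u+v$, and all other edges by $u$. The labels sum to zero at each vertex and on each boundary sphere, so they define a $(\ZZ/2)^2$-cover branched along $\Theta$.

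Its quotient by $v$ is $\Si\times I$. There each slanted segment lifts to a circle with one overcrossing and one undercrossing. So the cover is $X(D_0)$, with $\tau=v$, for a suitable direction of the cyclic order. The reflected labelled graph $\ol\Theta$ gives $X(\ol D_0)$.

Rotate $S^2\times\{t\}$ about the poles through an angle which is $0$ for $t\geq\frac12$, is $-2\pi/n$ for $t\leq-\frac12$, and is linear in between. This makes the slanted segments vertical and slants the middle vertical segments the opposite way. It therefore takes $\Theta$ to $\ol\Theta$, with the labels $v$ and $u+v$ exchanged. So it lifts to a homeomorphism $h\co X(D_0)\to X(\ol D_0)$ with $hm_1=m_1'$ and $h^{-1}\tau'h\tau=u$.

On $\Si_1$ the map $u$ is the hyperelliptic involution, which acts as $-1$ on homology. Hence $h$ is not straight, and so it is crossed. Finally, $X(D_0\#K)$ is the connected sum of $X(D_0)$ with the branched double cover of $K$, and $h$ preserves orientation, so it extends over this summand.
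\end{proof}

\begin{lemma}\label{lem-crossed}
Let $D$ be reduced, and suppose that there is a crossed homeomorphism $h\co X(D)\to X(D')$. Then the weakly prime part $D_0$ of $D$ is a necklace.
\end{lemma}

\begin{proof}
\textit{Step 1: a symmetry of the core.}
The map $\rho=h^{-1}\tau'h\tau$ preserves every $\Si_j$, and $\rho m_1=m_1\si$ with $\si_*=-1$. Its composition with the natural map $X(D)\to X(\si^{-1}D)$ is straight. Therefore $\rho m_j$ is homotopic to $m_j\si$ for all $j$, and $\rho_*=-1$ on $H_1(X;\QQ)$. By Lemma~\ref{lem-straight}, there is a permutation $b$ of $E$ with $\rho_*k(e)=\pm k(b(e))$. By Theorem~\ref{thm-Whitney}, $\si$ is isotopic to a homeomorphism $\iota$ which preserves the core $C$ and permutes its edges as $b$ permutes the maximal pockets.

We may take $\iota$ to be simplicial on the barycentric subdivision, and so of finite order. The fixed points of a nontrivial orientation preserving map of finite order are isolated and have index $1$. By the Lefschetz formula, $\iota$ has $2g+2$ fixed points. Its square has fixed points and Lefschetz number $2-2g\leq0$, so it is the identity. Thus $\Si/\iota$ is a sphere.

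\textit{Step 2: active edges.}
Call an edge $e$ of $G$ \textit{active} if $\theta(e)\neq0$. We claim that then $b(e)=e$, and that there is another active edge $f$, suitably oriented, such that
\begin{equation}\label{eq-partner}
e+f\in\cF(G),\qquad e-f\in\cF(G^*),\qquad [e+f]=[e-f]^*\neq0.
\end{equation}

On $H_1(X(D'))$ we have $1+\tau'_*=(m_1'+m_3')r'_*$, since both sides vanish on the image of $k'$ and agree on the image of $m_1'$. Since $\tau_*k(e)=-k(e)$ and $h_*m_3=-m_3'$, it follows that
\[
k(e)-\rho_*k(e)=h_*^{-1}(1+\tau'_*)h_*k(e)=(m_3-m_1)a
\]
for some integral class $a\in H_1(\Si)$. Write $\rho_*k(e)=k(u)$, with $u=\pm b(e)$. Now $m_3-m_1=(m_2-m_1)+(m_4-m_1)$, and the two summands of $\ker k$ consist of null-homologous flows. So Lemmas~\ref{lem-relations} and~\ref{lem-homology} give
\[
e-u=\al+\be,\qquad\al\in\cF(G),\quad\be\in\cF(G^*),\quad[\al]=[\be]^*=a.
\]
By \eqref{eq-intersection} and the orthogonality of the two cut lattices, $\langle\theta\al,\theta\be\rangle=\langle\al,\be\rangle=0$. Since $\rho_*=-1$ rationally, $\theta(u)=-\theta(e)$. Hence $\theta\al+\theta\be=2\theta(e)\neq0$, and so $a$, $\al$ and $\be$ are nonzero and $u\neq e$.

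If $u\neq-e$, then $|\al|+|\be|=2$, which forces $\{\al,\be\}=\{e,-u\}$. But then $\langle\theta\al,\theta\be\rangle=|\theta(e)|>0$. Thus $u=-e$, and we can write $\al=e+f$ and $\be=e-f$ with $f\in\ZZ^E$. The two orthogonality relations give $|f|=1$ and $|\theta(f)|=|\theta(e)|$. Also $f\neq\pm e$, since $\al,\be\neq0$. This proves the claim.

\textit{Step 3: active edges are edges of the core.}
The restriction of a harmonic vector to a block of a local summand is a flow. It is orthogonal to all cycles of that block, as these are null-homologous, so it vanishes. Thus active edges belong to $D_0$.

Let $A$ be the set of crossings in the disc of Lemma~\ref{lem-pockets} which contains the active edge $e$. Suppose that $f\in A$. Then $e+f$ runs some net number $s$ of times across the disc between its black sides, and $e-f$ runs $t$ times between its white sides. We get $st=\pm\langle e+f,e-f\rangle=0$. So one of them is a closed chain in the disc, contradicting \eqref{eq-partner}.

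Hence $f\notin A$. By \eqref{eq-partner}, $e$ then joins the two terminals, and $e^*$ joins the two white sides. So $A-e$ contains no path between the terminals. Since $\wh G_0$ has no cut vertex, $A=\{e\}$.

\textit{Step 4: counting fixed points.}
Let $n$ be the number of active edges. Each is an edge of $C$ preserved by $\iota$, and it is reversed because the fixed points are isolated. So the ends of $e$ form one $\iota$-orbit of vertices of $C$, and the ends of $e^*$ form one orbit of vertices of $C^*$. Among all the black and white orbits which arise in this way, let $n_1$ have one element and $n_2$ have two. Counting fixed points gives
\begin{equation}\label{eq-count}
n+n_1\leq2g+2.
\end{equation}

Harmonic vectors are supported on active edges. Thus $\cH\subseteq\QQ^n$ is cut out by the conservation laws at the vertices of $C$ and $C^*$. At a fixed vertex all active edges are loops, and the law is vacuous. An orbit $o$ with two elements gives one linear form $\lambda_o$, up to sign, which is nonzero on exactly the active edges with ends in $o$.

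These $n_2$ forms are independent. Indeed, let $o$ be white, choose an active $e$ such that $e^*$ has its ends in $o$, and take $f$ as in \eqref{eq-partner}. Every black form vanishes on $e+f$. Every white form takes the same value on $e+f$ as on $2e$. So $\lambda_o$ is the only form which is nonzero on $e+f$. For a black orbit, use $e-f$.

Therefore $2g=n-n_2$, and \eqref{eq-count} gives $n_1+n_2\leq2$. There is at least one orbit of each colour. So there is exactly one of each, and equality holds in \eqref{eq-count}.

In the sphere $\Si/\iota$, the images of $e$ and $e^*$ form an arc from the black orbit to the white orbit, for each active $e$. These $n\geq2$ arcs contain all the branch points, and they divide the sphere into $n$ lunes. Each lune, slightly shrunk, lifts to a disc whose boundary meets the diagram of $C$ in two points. That diagram is weakly prime, so the disc contains no crossing. Hence every edge of $C$ is active, and $D_0$ is the diagram of $C$. Its image is a circle through $n$ branch points, with at most one further branch point on each side. Thus $D_0$ is a necklace.
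\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Both conditions are sufficient, by Theorem~\ref{thm-complete} and Lemma~\ref{lem-shear}. By Theorem~\ref{thm-complete}, the number of black regions of a reduced diagram is invariant under $\approx$. This number differs by one for $W_g\#K$ and $\ol W_g\#K$, so the cases are exclusive.

Conversely, choose reduced diagrams $D,D'$ and let $h\co X(D)\to X(D')$ preserve orientation. By applying a homeomorphism which exchanges the ends of $\Si\times I$, and composing with $\tau'$, as necessary, we arrange that $h(\Si_1)=\Si_1'$. The induced map of $\Si$ preserves orientation, so after a further homeomorphism of $L'$ we have $hm_1=m_1'$.

If $h$ is straight, then $D\sim D'$ by Lemma~\ref{lem-straight} and Theorem~\ref{thm-Whitney}. If $h$ is crossed, then $D\sim D_0\#K$ for a necklace $D_0$, by Lemma~\ref{lem-crossed}. Lemma~\ref{lem-shear} and Theorem~\ref{thm-complete} then give a crossed homeomorphism $X(\ol D_0\#K)\to X(D)$. Its composition with $h$ is straight, so $D'\sim\ol D_0\#K$. By Example~\ref{ex-necklace}, we are in case (i) if $D_0$ has an even number of crossings, and in case (ii) otherwise.
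\end{proof}

\subsection{Non-alternating links}\label{subsec-twins}
Theorem~\ref{thm-dichotomy} also gives an obstruction to being alternating, which we use to disprove the analogue of Greene's conjecture.

\begin{theorem}\label{thm-twins}
For every $g\geq1$ there are links $L,L'\subseteq\Si\times I$ with $X(L)\cong X(L')$, such that $L$ has a cellular alternating diagram and $L'$ has no alternating diagram on $\Si$, cellular or otherwise. For $g=1$, both can be taken to be knots.
\end{theorem}

\begin{proof}
Let $Q$ be the unit sphere in $\RR^3$ with four small equal discs removed around the points $(\pm1,\pm1,0)/\sqrt2$. The half-turns $R_1,R_2,R_3$ about the coordinate axes pair off the boundary circles in three different ways, and each $Q/R_i$ is an annulus. For $i=1,2$, let $t_i$ be the Dehn twist about the great circle $a_i$ on which the $i$th coordinate vanishes. Written as $(\vartheta,s)\mapsto(\vartheta+\pi(1+s),s)$ on a symmetric annulus $S^1\times I$, it commutes with all three half-turns.

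Substitute $t_1$ for $x$ and $t_2^{-1}$ for $y$ in a word $w$ as in Example~\ref{ex-words}, and let $X_w$ be the mapping torus of the resulting map. Each $X_w/R_i$ is an annulus bundle with monodromy fixing the boundary, so it is $T^2\times I$. Thus $X_w=X(L_i)$, where $L_i$ is the branch locus.

In the annulus $Q/R_3$, the circles $a_1,a_2$ become complementary arcs of the core, and the $t_i$ become half twists about these arcs. The map $R_2$ becomes $(\vartheta,s)\mapsto(-\vartheta,-s)$, fixing the midpoints of the arcs. Trivialise the bundle by undoing each half twist through rotations of a disc about the midpoint. Then $L_3$ is a closed two-strand braid, with crossings of opposite handedness in the two strips. So its diagram is $D_w$ or its mirror image. The twist $t_1$ exchanges the two fixed points of $R_2$, and $t_2$ fixes them. Hence $L_2$ and $L_3$ are both knots for $w=xyy$. For $g=1$, take $L=L_3$ and $L'=L_2$.

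For $g>1$, let $w$ contain at least $2g-2$ letters $y$. Under the projection $r\co X(L_3)\to T^2$, the involution $R_2$ covers a reflection. This reflection fixes two horizontal circles $\ga_x$ and $\ga_y$, which pass through the $x$-crossings and the $y$-crossings, respectively. The fixed set of $R_2$ lies over $\ga_x$. Choose $2g-2$ points of $\ga_y$ in different regions, and join them in pairs by disjoint arcs of $\ga_y$. Slitting two copies of $T^2$ along these arcs and gluing crosswise gives a branched cover $\Si\to T^2$. The diagram lifts to a cellular alternating diagram of a link $L$, and $X(L)$ is the pullback of $X_w$.

Reflecting each copy gives an involution of $\Si$ which fixes the preimage of $\ga_x$. Together with $R_2$, it defines an involution $\wt R$ of $X(L)$ which fixes the whole preimage of the fixed set of $R_2$. So the double cover $X(L)/\wt R\to X_w/R_2$ is branched only along the images of the fibres of $r$ over the chosen points. Each such fibre consists of two arcs exchanged by $R_2$, and its image is a spanning arc of an annulus fibre. These arcs lie in different annuli, so they are vertical for a suitable product structure. Thus $X(L)/\wt R\cong\Si\times I$, and $X(L)=X(L')$ for the branch locus $L'$.

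In all cases, the deck involutions for $L$ and $L'$ pair the boundary components differently. By Theorem~\ref{thm-dichotomy}, $L'$ has no cellular alternating diagram. A non-cellular diagram of $L'$ would either miss an essential simple closed curve, or have a proper part split off in a disc. The second possibility gives a non-separating sphere in $X(L)$, whereas $H_1(\partial X;\QQ)\to H_1(X;\QQ)$ is onto. The first gives an annulus joining essential simple curves on two different boundary components. This annulus lifts to a cover $X(D_N)$, where $D$ is the diagram of $L$ and $N$ has index at most two, in which one of the curves is non-separating. That contradicts the complementarity of the $V_j$ in Lemma~\ref{lem-homology}.
\end{proof}

We close with two questions suggested by Example~\ref{ex-incomplete} and Theorem~\ref{thm-twins}.

\begin{question}
Which moves relate two reduced alternating diagrams with isomorphic linking forms?
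\end{question}

The ribbon graph mutations of \cite{MO} are natural candidates.

\begin{question}
Which alternating links in $\Si\times I$ share their branched double cover with a non-alternating link?
\end{question}

\begin{thebibliography}{BDLW23}

\bibitem[BCK21]{BCK}
H.~U. Boden, M.~Chrisman, and H.~Karimi, \emph{The Gordon-Litherland pairing for links in thickened surfaces}, arXiv:2107.00426.

\bibitem[BDLW23]{BDLW}
H.~U. Boden, Z.~Dancso, D.~J. Lin, and T.~S. Wilkinson-Finch, \emph{Mutation, surface graphs, and alternating links in surfaces}, arXiv:2306.08971.

\bibitem[BK23]{BK}
H.~U. Boden and H.~Karimi, \emph{Mock Seifert matrices and unoriented algebraic concordance}, preprint, 2023.

\bibitem[Eps66]{Eps66}
D.~B.~A. Epstein, \emph{Curves on 2-manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem[Gre13]{Gre13}
J.~E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750; arXiv:1103.0487.

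\bibitem[Gre15]{Gre15}
J.~E. Greene, \emph{A note on applications of the $d$-invariant and Donaldson's theorem}, arXiv:1512.08244.

\bibitem[Gro74]{Gro74}
E.~K. Grossman, \emph{On the residual finiteness of certain mapping class groups}, J. London Math. Soc. (2) \textbf{9} (1974), 160--164.

\bibitem[Kin22]{Kin22}
T.~Kindred, \emph{The virtual flyping theorem}, arXiv:2210.03720.

\bibitem[MO19]{MO}
I.~Moffatt and J.~Oh, \emph{A 2-isomorphism theorem for delta-matroids}, arXiv:1910.04321.

\bibitem[MT01]{MT01}
B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem[OS03]{OS03}
P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[Pao26]{Pao26}
L.~Paoluzzi, \emph{Characterising knots by their branched coverings}, arXiv:2601.02148.

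\bibitem[Ste72]{Ste72}
P.~F. Stebe, \emph{Conjugacy separability of certain Fuchsian groups}, Trans. Amer. Math. Soc. \textbf{163} (1972), 173--188.

\bibitem[SW20]{SW}
D.~S. Silver and S.~G. Williams, \emph{Links in surfaces and Laplacian modules}, arXiv:2002.10040.

\bibitem[Thu86]{Thu86}
W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

\bibitem[Tut63]{Tut63}
W.~T. Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

\bibitem[Vir76]{Vir76}
O.~Ya. Viro, \emph{Nonprojecting isotopies and knots with homeomorphic coverings}, Zap. Nau\v{c}n. Sem. LOMI \textbf{66} (1976), 133--147.

\bibitem[Wal68]{Wal68}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\bibitem[Whi33]{Whi33}
H.~Whitney, \emph{2-isomorphic graphs}, Amer. J. Math. \textbf{55} (1933), 245--254.

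\end{thebibliography}

\end{document}
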